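\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\large THE VARIATIONAL PRINCIPLE FOR GENERAL HAMILTON-JACOBI EQUATIONS WITHOUT GROWTH CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract.} We study the equation
\[
\partial_tu+H(t,x,u,\partial_xu)=0
\]
on a closed manifold, with $H$ strictly convex and superlinear in the gradient variable. Its implicit variational principle is known when $H$ is uniformly Lipschitz in $u$, and also when the characteristic flow is complete and $H$ has Osgood growth in $u$. We show that the Osgood condition can be deleted: completeness alone suffices, even for time-dependent $H$. In fact only the minimizing characteristics need to be free of blow-up, and this condition is necessary and sufficient for the fundamental solution to be a locally bi-Lipschitz change of the initial value. As a consequence, every continuous initial datum has a unique global viscosity solution, which is given by minimal characteristics.
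\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

Fix a closed connected Riemannian manifold $M$ and a $C^2$ function $H(t,x,u,p)$ of $t,u\in\R$ and $(x,p)\in T^*M$. Our subject is the Cauchy problem
\begin{equation}\label{hj}
\partial_tu+H(t,x,u,\partial_xu)=0,\qquad u(\cdot,0)=\phi\in C(M,\R).
\end{equation}
By a \emph{characteristic} we mean a solution $(X,U,P)$ of
\begin{equation}\label{ch}
\dot X=H_p,\qquad \dot P=-H_x-H_uP,\qquad \dot U=\langle P,H_p\rangle-H.
\end{equation}

When $H$ does not depend on $u$, Mather's theory \cite{Ma} rests on three hypotheses: convexity, superlinearity and completeness of the flow. They guarantee that any two points are joined, in any given time, by a minimizing orbit. Fathi's weak KAM theory \cite{Fa} uses these orbits to describe the viscosity solutions of Crandall and Lions \cite{CL}.

For Hamiltonians depending on $u$, the corresponding results have required a fourth hypothesis, which restricts that dependence. Su, Wang and Yan \cite{SWY} assumed monotonicity and a uniform Lipschitz bound in $u$, and Wang and Yan \cite{WY2} dropped the monotonicity. The Lipschitz theory was developed further by Wang, Wang and Yan \cite{WWY1,WWY2}. It was recast through Herglotz' principle in \cite{CCWY}, extended to time-dependent Lagrangians in \cite{CCJWY}, and extended to continuous coercive Hamiltonians in \cite{NWY}. A uniform bound on $H_u$ remains the standing assumption in recent work such as \cite{CHW,JYZ}.

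The results closest to ours are those of Wang and Yan \cite{WY3,WY4}, who replaced the Lipschitz bound by a growth condition. Write
\[
L(t,x,u,v):=\sup_p\{\langle p,v\rangle-H(t,x,u,p)\}.
\]
They treat time-independent Hamiltonians under the following conditions, the last of which we give in the Lagrangian form used in their proof.
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Convexity}: each function $p\mapsto H(t,x,u,p)$ is strictly convex.
\item[\textbf{(H2)}] \textbf{Superlinearity}: $H/|p|\to+\infty$ as $|p|\to\infty$, uniformly for $(t,x,u)$ in compact sets.
\item[\textbf{(H3)}] \textbf{Completeness}: every maximal solution of \eqref{ch} is defined on $\R$.
\item[\textbf{(H4)}] \textbf{Osgood growth}: for each compact $K\subset TM$ one has $L\le f_K(u)$ when $(x,v)\in K$ and $u\ge0$, where $f_K>0$ is continuous and $\int_0^\infty du/f_K(u)=\infty$.
\end{itemize}

We prove that (H4) is superfluous, and we weaken (H3) to a sharp condition. To state it we use the Herglotz point of view, as in \cite{CCWY}. A \emph{path} on $[s,t]$ is a pair of Lipschitz maps $\gm:[s,t]\to M$ and $u:[s,t]\to\R$ such that
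\begin{equation}\label{car}
\dot u(\tau)=L(\tau,\gm(\tau),u(\tau),\dot\gm(\tau))\quad\text{a.e.}
\end{equation}
We call $u$ the \emph{height} and $|\dot\gm|$ the \emph{speed} of the path. The part $(X,U)$ of a characteristic is a path, and we identify the two. For $s<t$ the \emph{fundamental solution} is
\begin{equation}\label{defh}
h^s_{y,a}(x,t):=\inf\{u(t):(\gm,u)\text{ is a path},\ \gm(s)=y,\ u(s)=a,\ \gm(t)=x\}.
\end{equation}
We omit $s$ when $s=0$. A priori $h\in[-\infty,+\infty]$, because solutions of \eqref{car} may blow up and the set in \eqref{defh} may be empty. A characteristic is \emph{minimizing} if $U(\tau)=h^\sigma_{X(\sigma),U(\sigma)}(X(\tau),\tau)$ for all $\sigma<\tau$ in its domain. The following condition is an immediate consequence of (H3).
\begin{itemize}
\item[\textbf{(MC)}] \textbf{Completeness of minimizers}: every minimizing characteristic defined on a bounded open interval stays in a compact subset of $T^*M\times\R$.
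\end{itemize}

\begin{Theorem}\label{A}
Let $H$ satisfy {\rm(H1), (H2)} and {\rm(H3)}, or more generally {\rm(H1), (H2)} and {\rm(MC)}. Let $x_0\in M$, $u_0\in\R$ and $T>0$. Then $h_{x_0,u_0}$ is finite and locally Lipschitz on $M\times(0,T]$, and it is the only continuous function $g$ on this set such that
\begin{equation}\label{imp}
g(x,t)=u_0+\inf_{\substack{\gm(0)=x_0\\ \gm(t)=x}}\int_0^tL\big(\tau,\gm(\tau),g(\gm(\tau),\tau),\dot\gm(\tau)\big)\,d\tau .
\end{equation}
The infimum is attained. Every curve attaining it is the $X$-component of a characteristic with $U(\tau)=h_{x_0,u_0}(X(\tau),\tau)$. The set $\mathcal S^{x,t}_{x_0,u_0}$ of characteristics with $X(0)=x_0$, $U(0)=u_0$, $X(t)=x$ is nonempty, and
\begin{equation}\label{minU}
h_{x_0,u_0}(x,t)=\min\{U(t):(X,U,P)\in\mathcal S^{x,t}_{x_0,u_0}\}.
\end{equation}
\end{Theorem}

In \eqref{imp} the competitors are the Lipschitz curves for which the integrand is integrable. The statement and its proof are unchanged if one uses piecewise $C^1$ curves, as in \cite{WY3}.

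In the Lipschitz theory the initial value can be recovered from the final one \cite{WWY2}. The next result, which is in the spirit of the Hopf--Rinow theorem, determines exactly when this picture holds.

\begin{Theorem}\label{B}
Under {\rm(H1)} and {\rm(H2)}, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $H$ satisfies {\rm(MC)}.
\item[\rm(ii)] For all $s<t$ and $y,x\in M$, the map $a\mapsto h^s_{y,a}(x,t)$ is a bijection of $\R$, and both this map and its inverse are locally Lipschitz as functions of all five variables.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{C}
Let $H$ satisfy {\rm(H1), (H2)} and {\rm(MC)}. For every $\phi\in C(M,\R)$ and $T>0$, problem \eqref{hj} has exactly one viscosity solution $u\in C(M\times[0,T],\R)$. It is locally Lipschitz for $t>0$, where it is given by
\[
u(x,t)=\min_{y\in M}h_{y,\phi(y)}(x,t)
=\min_{y\in M}\min\{U(t):(X,U,P)\in\mathcal S^{x,t}_{y,\phi(y)}\}.
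\]
\end{Theorem}

The main difficulty is to show that $h<+\infty$. In \cite{WY3} this is done by solving \eqref{car} along a geodesic, and (H4) is what keeps the solution finite. Under (H3) alone, the height can blow up along a geodesic (Example \ref{ex1}). We therefore use no test curve. We fix the arrival point, impose a ceiling on the final height, and choose the place and time of departure so as to maximize a penalized departure time. If the optimal place is not the desired one, a first variation gives $H\le c|P|$ at departure. This bounds the initial momentum independently of the ceiling. By completeness a high ceiling is then not reached, which contradicts optimality.

Section 5 compares the hypotheses. Condition (MC) holds for every time-independent $H$ satisfying (H1), (H2) and a uniform Lipschitz bound in $u$. So, for $C^2$ Hamiltonians on closed manifolds, Theorem \ref{A} contains the Lipschitz case as well as the Osgood case. Condition (MC) can also hold when completeness, (H4) and the Lipschitz bound all fail. On the other hand, (H4) together with forward completeness does not guarantee the existence of minimizers. We do not treat nonsmooth Hamiltonians or noncompact manifolds.

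\section{\sc Preliminaries}

Only (H1) and (H2) are assumed in this section. Its arguments are standard. We include them to make clear that they need no global control in $u$. Throughout the paper, $J$ denotes a compact time interval and $d$ the Riemannian distance.

The Lagrangian is of class $C^1$ and strictly convex in $v$. The relations $v=H_p$ and $p=L_v$ are equivalent, and when they hold we have $L=\langle p,v\rangle-H$ and $(L_t,L_x,L_u)=-(H_t,H_x,H_u)$. Since $H$ is bounded on compact sets, for every $J$ and $R,A\ge0$ there is $C>0$ with
\begin{equation}\label{sup}
L(\tau,x,u,v)\ge A|v|-C\qquad(\tau\in J,\ |u|\le R).
\end{equation}

\subsection{Paths}

Along a fixed Lipschitz curve, the right side of \eqref{car} is bounded and Lipschitz in $u$ on bounded sets. Hence \eqref{car} is locally solvable, distinct solutions never meet, and a solution can cease to exist only by tending to $\pm\infty$.

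\begin{Lemma}\label{ode}
Let $(\gm,u)$ be a path on $[s,t]$. Let $w$ be continuous, with $w(s)\le u(s)$ and
\[
w(\tau)-w(\sigma)\le\int_\sigma^\tau L(r,\gm,w,\dot\gm)\,dr\qquad(s\le\sigma<\tau\le t).
\]
Then $w\le u$. The same holds with all three inequalities between heights reversed.
\end{Lemma}
\begin{proof}
If $w(\tau)>u(\tau)$, let $\sigma<\tau$ be the last time at which $w=u$, and apply Gronwall's inequality to $w-u$ on $[\sigma,\tau]$. The reversed case is identical.
\end{proof}

\begin{Lemma}\label{pert}
Given $J$ and $k,\delta>0$, there are $C,\ep_0>0$ with the following property. Let $(\gm,u)$ be a path on $[s,t]\subset J$ with $t-s\ge\delta$ and $|u|,|\dot\gm|\le k$. Let each entry of $(s',y',a',t',x')$ lie within $\ep\in(0,\ep_0]$ of the corresponding entry of $(s,\gm(s),u(s),t,\gm(t))$. Then some path on $[s',t']$ of speed at most $2k+1$ starts at $(y',a')$ and ends over $x'$ at a height within $C\ep$ of $u(t)$.
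\end{Lemma}
\begin{proof}
Take $\ep_0<\min\{1,\delta/4\}$. Follow a shortest geodesic from $y'$ to $\gm(s+2\ep)$ during $[s',s+2\ep]$, then $\gm$ until time $t-2\ep$, then a shortest geodesic to $x'$. This curve has speed at most $2k+1$. Solve \eqref{car} along it from $a'$. While the new height stays in $[-k-1,k+1]$, both $L$ and $L_u$ are uniformly bounded. So the height changes by $O(\ep)$ on the two short pieces, and by Gronwall's inequality it stays $O(\ep)$-close to $u$ on the middle piece. For small $\ep_0$ it therefore never leaves $[-k-1,k+1]$.
\end{proof}

\begin{Lemma}\label{clos}
Let $(\gm_n,u_n)$ be paths on $[s_n,t_n]$ with speed at most $k$ and uniformly bounded heights, where $s_n\to s$, $t_n\to t$ and $s<t$. After extension by constants, a subsequence converges uniformly to a Lipschitz pair $(\gm,w)$ with $|\dot\gm|\le k$. The solution $u$ of \eqref{car} along $\gm|_{[s,t]}$ with $u(s)=w(s)$ satisfies $u\le w$ as long as it exists.
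\end{Lemma}
\begin{proof}
The pairs are equi-Lipschitz, so a subsequence converges. Replacing $u_n$ by $w$ changes $L(\tau,\gm_n,u_n,\dot\gm_n)$ by a uniformly small amount. Apply Tonelli's lower semicontinuity theorem \cite[Chapter 3]{BGH} to the Lagrangian $L(\tau,x,w(\tau),v)$, which is convex in $v$. It gives $w(\tau)-w(\sigma)\ge\int_\sigma^\tau L(r,\gm,w,\dot\gm)\,dr$ for $s\le\sigma<\tau\le t$. Now use Lemma \ref{ode}.
\end{proof}

\subsection{Viscosity solutions}

\begin{Definition}
A continuous function $f$ on $M\times(s,T)$ is a \emph{subsolution} if $\psi_t+H(t,x,f,\psi_x)\le0$ at every local maximum of $f-\psi$, for every $C^1$ function $\psi$. It is a \emph{supersolution} if the opposite inequality holds at local minima, and a \emph{viscosity solution} if it is both.
\end{Definition}

For a Lipschitz curve $\gm$, put
\[
\Delta_f(\gm;\sigma,\tau):=\int_\sigma^\tau L\big(r,\gm,f(\gm,r),\dot\gm\big)\,dr-f(\gm(\tau),\tau)+f(\gm(\sigma),\sigma).
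\]
We call $f$ \emph{dominated} if $\Delta_f\ge0$ for all $\gm$ and all $\sigma<\tau$.

\begin{Lemma}\label{crit}
A continuous dominated function is a subsolution. A continuous function $f$ is a supersolution if, for every $(x,t)$ and all small $r>0$, there is a Lipschitz curve $\gm_r$ with $\gm_r(t)=x$ and $\Delta_f(\gm_r;t-r,t)\le r^2$.
\end{Lemma}
\begin{proof}
Let $f$ be dominated and let $f-\psi$ have a local maximum at $(x,t)$. Take a smooth curve with $\gm(t)=x$ and $\dot\gm(t)=v$. Dividing $\Delta_f(\gm;t-r,t)\ge0$ by $r$ and letting $r\to0$ gives $\psi_t+\langle\psi_x,v\rangle\le L(t,x,f,v)$. Take the supremum over $v$.

For the second claim, let $f-\psi$ have a local minimum at $(x,t)$. Since $f$ is bounded near $M\times\{t\}$, estimate \eqref{sup} with $A$ arbitrarily large shows that the length of $\gm_r|_{[t-r,t]}$ tends to $0$. Hence, for small $r$, along $\gm_r$,
\[
r^2\ge\int_{t-r}^t\big(L-\psi_t-\langle\psi_x,\dot\gm_r\rangle\big)\,d\tau
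\ge-\int_{t-r}^t\big(\psi_t+H(\tau,\gm_r,f,\psi_x)\big)\,d\tau .
\]
Divide by $r$ and let $r\to0$.
\end{proof}

\begin{Lemma}\label{comp}
Let $f_1,f_2\in C(M\times[s,T],\R)$ be a subsolution and a supersolution on $M\times(s,T)$. Suppose that one of them is Lipschitz and that $f_1\le f_2$ at time $s$. Then $f_1\le f_2$.
\end{Lemma}
\begin{proof}
We double the variables as in \cite{CL}. Let $\Lambda$ be the Lipschitz constant. Let $\lambda$ bound $|H_u|$ for $\tau\in[s,T]$, $|u|\le\max_i\|f_i\|_\infty$ and $|p|\le2\Lambda$. If the claim fails, there is $\kappa>0$ such that $\theta(\tau):=\kappa e^{\lambda\tau}/(T-\tau)$ satisfies $\max(f_1-f_2-\theta)=0$. Maximize
\[
f_1(x,\tau)-f_2(y,\sigma)-\theta(\tau)-\frac{d(x,y)^2+|\tau-\sigma|^2}{2\ep}.
\]
The maximizers satisfy $d(x,y)\le2\Lambda\ep$. Along a sequence $\ep\to0$, both $(x,\tau)$ and $(y,\sigma)$ tend to a point $(\bar x,\bar\tau)$ at which $f_1-f_2=\theta>0$, so $s<\bar\tau<T$. The covectors $\partial_xd^2/2\ep$ and $-\partial_yd^2/2\ep$ have norm at most $2\Lambda$ and, along a subsequence, a common limit $p$. Subtracting the two viscosity inequalities and passing to the limit gives
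\[
\theta'(\bar\tau)\le H(\bar\tau,\bar x,f_2,p)-H(\bar\tau,\bar x,f_1,p)\le\lambda\theta(\bar\tau).
\]
This is impossible, since $\theta'>\lambda\theta$.
\end{proof}

\section{\sc Variational principle}

This section contains the proofs of Theorems \ref{A} and \ref{B}. We first minimize under a speed limit. We then show that a large speed limit is inactive, which produces minimizers wherever $h<+\infty$. The third step shows that $h<+\infty$ everywhere. Conditions (H1), (H2) and (MC) are in force in Sections 3.1--3.4.

\subsection{Truncation of the velocity}

Imposing a velocity constraint, and removing it by means of necessary conditions, is a known method in the calculus of variations; see Clarke \cite{Cl1}. For the relation between Herglotz' problem and the maximum principle, see also \cite{LLM}.

\begin{Definition}
Let $0<k\le\infty$. A path $(\gm,u)$ on $[s,t]$ of speed at most $k$ is a \emph{$k$-minimizer} if, for every $[\sigma,\tau]\subset[s,t]$, no path on $[\sigma,\tau]$ of speed at most $k$ starts at $(\gm(\sigma),u(\sigma))$ and ends over $\gm(\tau)$ below $u(\tau)$. A time $\tau_0\in[s,t]$ is \emph{$c$-slow} if each of its neighborhoods in $[s,t]$ contains a set of positive measure on which $|\dot\gm|\le c$.
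\end{Definition}

By the Lebesgue density theorem, any set of positive measure on which $|\dot\gm|\le c$ contains a $c$-slow time.

We use Pontryagin's maximum principle in the following form \cite[Chapter 22]{Cl2}. Consider a system $\dot\zeta=f(\tau,\zeta,\omega)$ in an open subset of $\R^m$, with $\omega$ in a compact set and $f,\partial_\zeta f$ continuous. Suppose that a trajectory minimizes the last coordinate of the final state, when the time interval, the initial state and the other final coordinates are prescribed. Then there is a nowhere vanishing absolutely continuous covector $\pi$, whose last component is nonpositive at the final time, such that almost everywhere $\dot\pi=-\partial_\zeta\langle\pi,f\rangle$ and the control maximizes $\langle\pi,f\rangle$.

\begin{Lemma}\label{pmp}
Let $\tau_0$ be a $c$-slow time of a $k$-minimizer, with $c<k$. Then the path is a characteristic on a neighborhood of $\tau_0$ in $[s,t]$, and $|\dot\gm(\tau_0)|\le c$.
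\end{Lemma}
\begin{proof}
An $\infty$-minimizer is a $k$-minimizer for all large $k$, so we may assume $k<\infty$. Restrict the path to a compact interval $I$, a neighborhood of $\tau_0$ in $[s,t]$, such that $\gm(I)$ lies in a chart with an orthonormal frame $e(x)$. The restriction is optimal for the system
\[
\dot x=e(x)\omega,\qquad\dot u=L(\tau,x,u,e(x)\omega),\qquad|\omega|\le k.
\]
Write $\pi=(\xi,-\lambda)$. Then $\dot\lambda=-L_u\lambda$, so either $\lambda\equiv0$ or $\lambda>0$. In the first case $\xi$ never vanishes, and the maximum condition forces $|\dot\gm|=k$ a.e.\ on $I$. This is excluded because $\tau_0$ is $c$-slow.

Put $P=\xi/\lambda$. For almost every $\tau$, the vector $\dot\gm(\tau)$ maximizes $\langle P,v\rangle-L(\tau,\gm,u,v)$ over $|v|\le k$. By strict convexity this maximizer is unique, and hence continuous in $\tau$. So $\gm$ is $C^1$ on $I$, and $|\dot\gm(\tau_0)|\le c<k$. Near $\tau_0$ the maximum is interior, so $P=L_v$. The terms of the adjoint equation that contain derivatives of $e$ then cancel, and $\dot\xi=\lambda L_x$. Therefore $\dot P=L_x+L_uP$. Together with $P=L_v$ and \eqref{car}, this is \eqref{ch}.
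\end{proof}

\subsection{A priori compactness}

Using completeness to propagate a bound from a single instant goes back to Mather \cite{Ma}. Wang and Yan \cite[Section 3]{WY3} used this idea for contact systems, together with the observation that a path is slow where its height is bounded and decreasing. The next two lemmas build on these ideas.

\begin{Lemma}\label{key}
Given $J$, $R\ge0$ and $c>0$, there is $k_0<\infty$ with the following property. Let $k_0<k\le\infty$, and let $(\gm,u)$ be a $k$-minimizer on $[s,t]\subset J$ that has a $c$-slow time $\tau_0$ with $|u(\tau_0)|\le R$. Then $(\gm,u)$ is a characteristic, and $|u|+|\dot\gm|\le k_0$ on $[s,t]$.
\end{Lemma}
\begin{proof}
Suppose that for each integer $n>c$ the choice $k_0=n$ fails for a $k_n$-minimizer $(\gm_n,u_n)$ on $[s_n,t_n]$, with $k_n>n$ and slow time $\tau_n$. By Lemma \ref{pmp}, this path agrees near $\tau_n$ with a maximal characteristic $Z_n$, and the points $Z_n(\tau_n)$ lie in a compact set. Pass to a subsequence so that $(s_n,\tau_n,t_n)\to(s,\tau_*,t)$ and $Z_n(\tau_n)\to Z(\tau_*)$, where $Z=(X,U,P)$ is a maximal characteristic with domain $(\alpha,\beta)$.

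Let $I\subset(\alpha,\beta)$ be a compact interval with $\tau_*$ in its interior. By continuous dependence on initial data, $Z_n$ is defined on $I$ for large $n$ and converges there uniformly to $Z$. In particular its speed on $I$ is at most some $c'$ independent of $n$. We claim that
\begin{equation}\label{agree}
(\gm_n,u_n)\text{ agrees with }Z_n\text{ on }I\cap[s_n,t_n]\text{ for large }n.
\end{equation}
Indeed, consider the largest subinterval of $I\cap[s_n,t_n]$ containing $\tau_n$ on which they agree. It is closed and nondegenerate, and its endpoints are $c'$-slow. Once $k_n>c'$, Lemma \ref{pmp} and uniqueness for \eqref{ch} show that it is also relatively open. This proves \eqref{agree}.

Next, $Z$ is minimizing on $(\alpha,\beta)\cap(s,t)$. Otherwise, on some $[\sigma,\tau]$ in this interval, a path starts at $(X(\sigma),U(\sigma))$ and ends over $X(\tau)$ strictly below $U(\tau)$. By \eqref{agree} and Lemma \ref{pert}, for large $n$ it can be modified so that it starts at $(\gm_n(\sigma),u_n(\sigma))$ and ends over $\gm_n(\tau)$ strictly below $u_n(\tau)$, with speed bounded independently of $n$. This contradicts $k_n$-minimality.

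If $\beta\le t$, then $Z$ is minimizing on the bounded interval $(\tau_*,\beta)$. By (MC) it stays in a compact set there, which contradicts its maximality. Thus $\beta>t$, and likewise $\alpha<s$. We may therefore take $I$ to be a neighborhood of $[s,t]$. By \eqref{agree}, for large $n$ the whole path $(\gm_n,u_n)$ is a characteristic, and $|u_n|+|\dot\gm_n|$ is bounded independently of $n$. This contradicts the choice of these paths.
\end{proof}

The next lemma concerns all paths, not only minimizers.

\begin{Lemma}\label{fall}
\begin{itemize}
\item[\rm(i)] Given $J$ and $R\ge0$, there is $R'\ge R$ such that every path on $[s,t]\subset J$ satisfies
\[
u(s)\ge-R\ \Longrightarrow\ \min u\ge-R',\qquad\quad u(t)\le R\ \Longrightarrow\ \max u\le R'.
\]
\item[\rm(ii)] Let $(\gm,u)$ be a path on $[s,t]$. A solution of \eqref{car} along $\gm$ with initial value below $u(s)$ exists on $[s,t]$ and stays strictly below $u$. A solution with final value above $u(t)$ exists on $[s,t]$ and stays strictly above $u$.
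\end{itemize}
\end{Lemma}
\begin{proof}
(i) Choose $c>0$ such that $L\ge|v|-c$ for $\tau\in J$ and $|u|\le R+1$. Let $k_0$ be given by Lemma \ref{key} for $J$, $R+1$ and $c$. Suppose that a path on a subinterval of $J$ goes from height $b_1$ to height $b_2<b_1$, where $b_1=-R$ or $b_2=R$. We show that $|b_1|,|b_2|\le k_0$. Applied to subpaths, this proves (i) with $R'=\max\{R,k_0\}$.

Fix a finite $k>k_0$ that bounds the speed of the given path. Consider all paths of speed at most $k$, on subintervals of $J$, that go from height $b_1$ to height $b_2$, and minimize their duration. By passing to subpaths, we may take a minimizing sequence with heights in $[b_2,b_1]$. Its durations are bounded away from $0$, so Lemma \ref{clos} applies. The resulting solution $u\le w$ either exists up to the final time or tends to $-\infty$. In both cases it reaches $b_2$ no later than $w$ does. Hence a path of least duration exists.

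This path is a $k$-minimizer. Otherwise, replace a subpath by one that ends lower, and then continue along the old curve. The new height stays strictly below the old one as long as it exists. So the new path reaches $b_2$ strictly earlier, a contradiction.

On some subinterval the height of the optimal path lies in $[-R-1,R+1]$ and has a net decrease. There $L=\dot u<0$, and hence $|\dot\gm|\le c$, on a set of positive measure. Lemma \ref{key} now gives $|b_1|,|b_2|\le k_0$.

(ii) The new solution cannot meet $u$, and (i) bounds it from the other side.
\end{proof}

We shall often use (ii) as follows. If a subpath is replaced by one that ends lower over the same point, then the rest of the curve can still be followed, and the final height strictly decreases. In particular, a path with the least final height among those of speed at most $k$ with given $(s,y,a,t,x)$ is a $k$-minimizer.

\begin{Lemma}\label{ton}
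\begin{itemize}
\item[\rm(i)] If $h^s_{y,a}(x,t)<+\infty$, then the infimum in \eqref{defh} is attained, and every path attaining it is a minimizing characteristic. Moreover $h^s_{y,a'}(x,t)<h^s_{y,a}(x,t)$ for $a'<a$.
\item[\rm(ii)] If $[s,t]\subset J$, $t-s\ge\delta>0$, $a\ge-R$ and $h^s_{y,a}(x,t)\le R$, then these paths satisfy $|u|+|\dot\gm|\le k_0$, where $k_0$ depends only on $J,\delta,R$.
\item[\rm(iii)] As a function of $(s,y,a,t,x)$, with $s<t$, the fundamental solution is continuous with values in $(-\infty,+\infty]$. It is locally Lipschitz where it is finite.
\end{itemize}
\end{Lemma}
\begin{proof}
Take data as in (ii), and consider the competitors in \eqref{defh} with final height at most $R+1$. Their heights are uniformly bounded by Lemma \ref{fall}, and then so are their lengths by \eqref{sup}. Hence each has a $c$-slow time, with $c$ depending only on $J,\delta,R$. Let $k_0$ be the corresponding constant of Lemma \ref{key}.

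For large finite $k$, some of these competitors have speed at most $k$. By Lemmas \ref{clos} and \ref{fall}(i), one of them has the least final height $m_k$, and it is a $k$-minimizer. By Lemma \ref{key} its speed is at most $k_0$ once $k>k_0$. So $m_k$ is eventually constant. Since $m_k\to h^s_{y,a}(x,t)$, the infimum is attained. Any path attaining it is an $\infty$-minimizer, to which Lemma \ref{key} applies. Strict monotonicity in $a$ follows from Lemma \ref{fall}(ii). This proves (i) and (ii).

Write $q=(s,y,a,t,x)$. By (ii) and Lemma \ref{pert}, there are $C,\ep_0>0$, depending only on $J,\delta,R$, such that
\[
h(q')\le h(q)+C\operatorname{dist}(q,q')
\]
whenever $q$ is as in (ii) and $\operatorname{dist}(q,q')\le\ep_0$. With $q$ fixed, this gives upper semicontinuity. Exchanging $q$ and $q'$ then gives the local Lipschitz bound. If $q_n\to q'$ and $h(q_n)$ is bounded above, the inequality with $q=q_n$ gives $h(q')\le\liminf h(q_n)$. So $h$ is also lower semicontinuous.
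\end{proof}

\subsection{Finiteness of the fundamental solution}

The following lemma takes the place of the Osgood condition. It says that from any height one can travel between any two points in an arbitrarily short time.

\begin{Lemma}\label{fast}
Let $x\ne z$ be points of $M$, let $a,t\in\R$ and let $\delta>0$. There is $\sigma\in(t-\delta,t)$ such that $h^\sigma_{z,a}(x,t)<+\infty$.
\end{Lemma}
\begin{proof}
Put $c=2d(x,z)/\delta$ and $J=[t-\delta,t]$. By (H2), the set
\[
\{(\tau,y,p):\tau\in J,\ H(\tau,y,a,p)\le c|p|\}
\]
is compact. Choose $c_1>0$ such that $|H_p(\tau,y,a,p)|<c_1$ on this set. Let $k_0$ be given by Lemma \ref{key} for $J$, $|a|$ and $c_1$, and put $R=k_0+|a|+1$. We maximize the function
\[
F(y,\sigma):=\sigma-\frac2c\,d(y,z)\quad\text{on}\quad
D:=\{(y,\sigma):\sigma<t,\ h^\sigma_{y,a}(x,t)\le R\}.
\]
The penalization by a distance is of the kind used in Ekeland's principle \cite{Ek}. Note that $F(x,t)=t-\delta$. For $y\ne z$ and small $r>0$, let $y_r$ be the point at distance $cr$ from $y$ on a fixed shortest geodesic to $z$. Then
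\begin{equation}\label{gain}
F(y_r,\sigma-r)=F(y,\sigma)+r .
\end{equation}

\emph{Step 1: the maximum is attained.} Start at $(x_r,a)$ at time $t-r$ and go to $x$ with speed $c$. For small $r$ this is a path with final height $a+O(r)<R$. So $(x_r,t-r)\in D$, and \eqref{gain} gives $m:=\sup_DF>t-\delta$. Take a maximizing sequence $(y_n,\sigma_n)$. Since $F(y_n,\sigma_n)\le\sigma_n$, we may assume that $\sigma_n\in J$ and $(y_n,\sigma_n)\to(y,\sigma)$, with $\sigma\ge m>t-\delta$.

By Lemma \ref{fall}, the paths attaining $h^{\sigma_n}_{y_n,a}(x,t)$ have uniformly bounded heights. So \eqref{sup} gives, for every $A$,
\[
A\,d(y_n,x)\le R-a+C_A(t-\sigma_n).
\]
If $\sigma=t$, this forces $y=x$ and $m=F(x,t)=t-\delta$, which is false. Hence $\sigma\in(t-\delta,t)$, and $(y,\sigma)\in D$ by Lemma \ref{ton}(iii). It remains to prove that $y=z$.

\emph{Step 2: the initial energy is large.} We have $h^\sigma_{y,a}(x,t)=R$, since otherwise continuity would allow us to increase $\sigma$ within $D$. Let $(X,U,P)$ be a minimizing characteristic attaining this value, and put $p=P(\sigma)$ and $V=\dot X(\sigma)$. If $H(\sigma,y,a,p)\le c|p|$, then $|V|<c_1$, so $\sigma$ is $c_1$-slow. Lemma \ref{key} would then give $R=U(t)\le k_0$, contrary to the choice of $R$. Therefore
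\begin{equation}\label{big}
H(\sigma,y,a,p)>c|p|.
\end{equation}

\emph{Step 3: variation of the departure.} Suppose $y\ne z$. Work in a chart around $y$. Put $L_0(v)=L(\sigma,y,a,v)$ and $w=\frac{d}{dr}y_r|_{r=0}$, so that $|w|=c$. Fix $N>0$, and move affinely from $y_r$ at time $\sigma-r$ to $X(\sigma+Nr)$ at time $\sigma+Nr$. As $r\to0$, the velocity tends to $V-(V+w)/(N+1)$. Also $U(\sigma+Nr)=a+NrL_0(V)+o(r)$. So the path along this segment with initial height $a$ ends at height
\[
U(\sigma+Nr)+r\,\Theta_N+o(r),\qquad
\Theta_N:=(N+1)L_0\Big(V-\frac{V+w}{N+1}\Big)-NL_0(V).
\]
Since $dL_0(V)=p$, inequality \eqref{big} gives
\[
\lim_{N\to\infty}\Theta_N=L_0(V)-\langle p,V+w\rangle=-H(\sigma,y,a,p)-\langle p,w\rangle<0 .
\]
Choose $N$ with $\Theta_N<0$, and then $r$ small. The new path reaches $X(\sigma+Nr)$ below $U(\sigma+Nr)$. By Lemma \ref{fall}(ii) it can be continued along $X$, and it ends over $x$ below $R$. Thus $(y_r,\sigma-r)\in D$. By \eqref{gain}, this contradicts maximality. Hence $y=z$.
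\end{proof}

\begin{Proposition}\label{fin}
The value $h^s_{y,a}(x,t)$ is finite for all $s<t$, $x,y\in M$ and $a\in\R$. It is a locally Lipschitz function of these five variables.
\end{Proposition}
\begin{proof}
By Lemma \ref{ton}(iii), only finiteness is at issue. Fix $(s,y,a)$.

Suppose first that $h^s_{y,a}(z,t)<+\infty$ for one point $z$. By continuity there are $b\in\R$ and $\delta\in(0,t-s)$ such that $h^s_{y,a}(z,\sigma)<b$ for all $\sigma\in(t-\delta,t)$. Given $x\ne z$, Lemma \ref{fast} provides such a $\sigma$, together with a path on $[\sigma,t]$ that starts at $(z,b)$ and ends over $x$. Lower its initial height by Lemma \ref{fall}(ii) and concatenate. This shows that $h^s_{y,a}(\cdot,t)$ is finite on all of $M$.

Now let $t^*>s$ be the supremum of those $t$ for which some path on $[s,t]$ starts at $(y,a)$. By the first part, $h^s_{y,a}$ is finite on $M\times(s,t^*)$. Suppose $t^*<\infty$, and fix $t_1\in(s,t^*)$. For each $t\in(t_1,t^*)$, take a path attaining $h^s_{y,a}(y,t)$. Its restriction to $[s,t_1]$ attains a value of the bounded function $h^s_{y,a}(\cdot,t_1)$. By Lemma \ref{ton}(ii), its speed on $[s,t_1]$ is bounded independently of $t$. By Lemma \ref{key} with $\tau_0=s$ and $J=[s,t^*]$, so is its height on $[s,t]$. The path can therefore be prolonged, with $\gm$ constant, for a time that does not depend on $t$. For $t$ close to $t^*$ this contradicts the definition of $t^*$.
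\end{proof}

\subsection{Proof of Theorem \ref{A}}

For a nonempty compact set $K\subset M\times\R$, put $h^s_K:=\min_{(y,a)\in K}h^s_{y,a}$. Here $K$ will be a point. In Section 4 it will be the graph of $\phi$.

\begin{Lemma}\label{val}
The function $f=h^s_K$ has the following properties.
\begin{itemize}
\item[\rm(i)] It is locally Lipschitz and dominated on $M\times(s,\infty)$.
\item[\rm(ii)] For each $(x,t)$ there is a characteristic with $(X(s),U(s))\in K$, $X(t)=x$ and $U(\tau)=f(X(\tau),\tau)$ for $s<\tau\le t$.
\item[\rm(iii)] For all $A,R\ge0$ there is $C>0$ such that, for $s<t\le s+1$,
\[
f(x,t)\ge\min\Big\{R,\ \min_{(y,a)\in K}\big(a+A\,d(y,x)\big)-C(t-s)\Big\}.
\]
\end{itemize}
In particular, $f$ is a viscosity solution on $M\times(s,\infty)$.
\end{Lemma}
\begin{proof}
Proposition \ref{fin} and the compactness of $K$ show that $f$ is locally Lipschitz. Let $\gm$ be a Lipschitz curve and put $w(\tau)=f(\gm(\tau),\tau)$. Fix $\tau>s$, and let $u$ be the local solution of \eqref{car} with $u(\tau)=w(\tau)$. Concatenation gives $w(\tau+r)\le u(\tau+r)$, and $|u-w|=O(r)$ on $[\tau,\tau+r]$. Hence
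\[
w(\tau+r)-w(\tau)\le\int_\tau^{\tau+r}L(\rho,\gm,w,\dot\gm)\,d\rho+O(r^2).
\]
So $\dot w\le L(\tau,\gm,w,\dot\gm)$ almost everywhere, which proves (i).

For (ii), take $(y,a)\in K$ with $f(x,t)=h^s_{y,a}(x,t)$, and a characteristic attaining this value. Clearly $f(X(\tau),\tau)\le U(\tau)$. By Lemma \ref{fall}(ii), strict inequality at some time would give $f(x,t)<U(t)$.

If $f(x,t)\le R$ and $t\le s+1$, Lemma \ref{fall}(i) bounds $|U|$ in terms of $s$, $K$ and $R$. Integrating \eqref{sup} along the characteristic gives (iii). The last assertion follows from (i), (ii) and Lemma \ref{crit}.
\end{proof}

\noindent\emph{Existence.} Write $h=h_{x_0,u_0}$. Finiteness, local Lipschitz continuity and \eqref{minU} follow from Proposition \ref{fin} and Lemma \ref{ton}(i).

Let $\gm$ be a Lipschitz curve with $\gm(0)=x_0$ and $\gm(t)=x$, and put $w(\tau)=h(\gm(\tau),\tau)$. Then $w(\tau)\to u_0$ as $\tau\to0$. Indeed, $w$ lies below the local solution of \eqref{car} issued from $u_0$, and Lemma \ref{val}(iii) gives the lower bound. So the integrand in \eqref{imp} is bounded, and domination gives
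\[
h(x,t)\le u_0+\int_0^tL(\tau,\gm,w,\dot\gm)\,d\tau .
\]
Equality holds along the characteristic of Lemma \ref{val}(ii), so $h$ solves \eqref{imp}. Conversely, if equality holds, then $\dot w=L(\tau,\gm,w,\dot\gm)$ almost everywhere. Thus $(\gm,w)$ is a path attaining $h(x,t)$, and it is a characteristic by Lemma \ref{ton}(i).

\medskip
\noindent\emph{Uniqueness.} Let $g\in C(M\times(0,T],\R)$ solve \eqref{imp}. Concatenating curves shows that $g$ is dominated. Let $\gm$ attain the infimum for $g(x,t)$ up to $\ep\in(0,1)$, and put
\[
z(\tau)=u_0+\int_0^\tau L\big(r,\gm,g(\gm,r),\dot\gm\big)\,dr .
\]
The difference $z(\tau)-g(\gm(\tau),\tau)$ is nonnegative by \eqref{imp} and nondecreasing by domination. Hence
\begin{equation}\label{def}
0\le z(\tau)-g(\gm(\tau),\tau)\le\ep\qquad(0<\tau\le t).
\end{equation}
In particular $\Delta_g(\gm;\sigma,t)\le\ep$ for all $\sigma\in(0,t)$. By Lemma \ref{crit}, $g$ is a supersolution.

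For $\sigma\in(0,t)$, apply domination and Lemma \ref{ode} along a characteristic attaining $h^\sigma_{\gm(\sigma),z(\sigma)}(x,t)$. This gives $g(x,t)\le h^\sigma_{\gm(\sigma),z(\sigma)}(x,t)$. Letting $\sigma\to0$, we obtain $g\le h$ by Proposition \ref{fin}.

For the opposite inequality we need a lower bound near the initial time. Let $A\ge0$ and $R\ge u_0$. Choose $C>0$ such that $L\ge A|v|-C$ for $\tau\in[0,T]$ and $u\in[u_0-2,R+2]$. We claim that
\begin{equation}\label{init}
g(x,t)\ge\min\{R,\ u_0+A\,d(x_0,x)-Ct\}\qquad\text{for }t<1/C.
\end{equation}
Suppose $g(x,t)<R$, and take $\gm$ and $z$ as above, so that $z(0)=u_0$ and $z(t)<R+1$. By \eqref{def}, we have $\dot z\ge A|\dot\gm|-C$ almost everywhere on the set where $z\in[u_0-1,R+2]$. Since $Ct<1$, the function $z$ cannot cross $[u_0-1,u_0]$ or $[R+1,R+2]$ downwards. So it stays in $[u_0-1,R+2]$, and $z(t)\ge u_0+A\,d(x_0,x)-Ct$. Letting $\ep\to0$ proves \eqref{init}.

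Now fix $\eta>0$. For small $\rho>0$, the function $f=h^{-\rho}_{x_0,u_0-\eta}$ satisfies $f(x_0,0)<u_0$, as the constant curve shows. By Lemma \ref{val} it is a Lipschitz subsolution on $M\times[0,T]$. Apply \eqref{init} with $A$ its Lipschitz constant and $R$ an upper bound for $f$ and $u_0$. This gives $f(\cdot,\sigma)\le g(\cdot,\sigma)$ for all small $\sigma>0$. By Lemma \ref{comp}, $f\le g$ on $M\times(0,T]$. Letting $\rho\to0$ and then $\eta\to0$ yields $h\le g$. Theorem \ref{A} is proved. \qed

\subsection{Proof of Theorem \ref{B}}

(i)$\Rightarrow$(ii). We already know that $h$ is finite, locally Lipschitz and strictly increasing in $a$. To construct the inverse we reverse time, as is done in the Lipschitz theory. Put
\[
\check H(\tau,x,u,p):=H(-\tau,x,-u,-p).
\]
This Hamiltonian satisfies (H1) and (H2), and its Lagrangian is $L(-\tau,x,-u,-v)$. The reversal $(\gm,u)(\tau)\mapsto(\gm,-u)(-\tau)$ exchanges the paths of $H$ and $\check H$. With $P\mapsto-P$, it also exchanges their characteristics.

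Let $(X,U,P)$ be the reversal of a minimizing characteristic of $\check H$. This means that no path on $[\sigma,\tau]$ from $X(\sigma)$ to $X(\tau)$ with final height $U(\tau)$ starts above $U(\sigma)$. We claim that $(X,U,P)$ is minimizing for $H$. If not, some path between such points starts at height $U(\sigma)$ and ends below $U(\tau)$. Raising its final height to $U(\tau)$ by Lemma \ref{fall}(ii) gives a path that starts above $U(\sigma)$, a contradiction.

It follows that $\check H$ satisfies (MC), so its fundamental solution $\check h$ is finite and locally Lipschitz. Given $b\in\R$, put $a=-\check h^{-t}_{x,-b}(y,-s)$. Reverse a characteristic attaining this value of $\check h$. By the claim, we obtain a minimizing characteristic of $H$ on $[s,t]$ from $(y,a)$ to $(x,b)$. Thus $h^s_{y,a}(x,t)=b$. This proves surjectivity, and it exhibits the inverse as a locally Lipschitz function.

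(ii)$\Rightarrow$(i). Let $(X,U,P)$ be minimizing on a bounded interval $(\alpha,\beta)$, and fix $\alpha<\tau_1<\tau_0<\tau_2<\beta$. On $[\tau_2,\beta)$ we have $U(\tau)=G(X(\tau),\tau)$, where $G=h^{\tau_0}_{X(\tau_0),U(\tau_0)}$ is Lipschitz on $M\times[\tau_2,\beta]$. On $(\alpha,\tau_1]$ the same identity holds, with $G(y,\tau)$ the solution $a$ of $h^\tau_{y,a}(X(\tau_0),\tau_0)=U(\tau_0)$. This function is Lipschitz on $M\times[\alpha,\tau_1]$. Hence $U$ is bounded, and $L=\dot U\le\Lambda(1+|\dot X|)$ on $(\alpha,\beta)$ for some $\Lambda$. By \eqref{sup} with $A=\Lambda+1$, the speed is bounded. So $P=L_v$ is bounded as well. \qed

\section{\sc Representation of the viscosity solution}

We now prove Theorem \ref{C}. For $\phi\in C(M,\R)$, put $u_\phi(x,0)=\phi(x)$ and
\[
u_\phi(x,t):=\min_{y\in M}h_{y,\phi(y)}(x,t)\qquad(t>0).
\]

\begin{Lemma}\label{exi}
The function $u_\phi$ is a continuous viscosity solution of \eqref{hj}, and it is locally Lipschitz for $t>0$.
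\end{Lemma}
\begin{proof}
Apply Lemma \ref{val} to the graph of $\phi$. Only continuity at $t=0$ remains to be checked. Use constant curves for the upper bound, and Lemma \ref{val}(iii) with $R=\|\phi\|_\infty$ for the lower bound. For every $A$ and small $t$, this gives
\[
\min_{y\in M}\{\phi(y)+A\,d(y,x)\}-C_At\le u_\phi(x,t)\le\phi(x)+Ct .
\]
The minimum on the left tends to $\phi(x)$ uniformly as $A\to\infty$. Hence $u_\phi(\cdot,t)\to\phi$ uniformly as $t\to0$.
\end{proof}

\begin{Lemma}\label{uni}
Every viscosity solution $w\in C(M\times[0,T],\R)$ of \eqref{hj} equals $u_\phi$.
\end{Lemma}
\begin{proof}
Let $\ep>0$. By continuity there is $\sigma\in(0,T)$ such that $u_{\phi-\ep}\le w\le u_{\phi+\ep}$ on $M\times[0,\sigma]$. The functions $u_{\phi\pm\ep}$ are Lipschitz on $M\times[\sigma,T]$, so Lemma \ref{comp} extends these inequalities to $M\times[0,T]$. By Proposition \ref{fin}, $u_{\phi\pm\ep}\to u_\phi$ pointwise as $\ep\to0$.
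\end{proof}

Theorem \ref{C} follows from Lemmas \ref{exi} and \ref{uni} and formula \eqref{minU}.

\section{\sc Comparison of the hypotheses}

\subsection{A sufficient condition without completeness}

\begin{Proposition}\label{suff}
Let $H$ satisfy {\rm(H1)} and {\rm(H2)}. Suppose that for every $J$ and $R>0$ there are $C>0$ and a continuous $f>0$ with $\int_0^\infty dr/f(r)=\infty$ such that, for $t\in J$,
\begin{itemize}
\item[\rm(a)] $H(t,x,u,0)\le f(|u|)$, and $L(t,x,u,v)\le f(|u|)$ when $|v|\le R$;
\item[\rm(b)] $|L_u|\le C$ and $|L_t|\le C(1+|L|)$ when $|u|\le R$.
\end{itemize}
Then $H$ satisfies {\rm(MC)}.
\end{Proposition}
\begin{proof}
Let $(X,U,P)$ be minimizing on a bounded interval $(\alpha,\beta)$. Take $f$ for $J=[\alpha,\beta]$ and $R=2\operatorname{diam}M/(\beta-\alpha)$. Then $G(u)=\int_0^udr/f(|r|)$ is an increasing diffeomorphism of $\R$. Since $L\ge-H(t,x,u,0)\ge-f(|u|)$, the function $G(U(\tau))+\tau$ is nondecreasing.

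Along a curve of speed at most $R$, solutions of \eqref{car} satisfy $|\frac{d}{d\tau}G(u)|\le1$ and so do not blow up. Comparing with a shortest geodesic gives $G(U(\tau))-G(U(\sigma))\le\tau-\sigma$ whenever $\tau-\sigma\ge(\beta-\alpha)/2$. Together with the monotonicity, this shows that $U$ is bounded.

Now $L=\dot U$ is bounded below by \eqref{sup}, and hence it is integrable on $(\alpha,\beta)$. The energy $E=H(\tau,X,U,P)$ satisfies $\dot E=-L_t+L_uE$. By (b) and Gronwall's inequality $E$ is bounded, and by (H2) so is $P$.
\end{proof}

If $H_u$ is bounded, then (a) holds with an affine $f$. So the proposition covers the time-independent Lipschitz case of \cite{WWY1}. It also covers the time-dependent Lipschitz case under the condition $|L_t|\le C_1+C_2L$ of \cite{CCJWY}.

\subsection{Examples}

For the first two examples, let $M=\R^2/\Gamma$ be a flat torus and
\[
H(u,p)=\tfrac12\big(A_1(u)p_1^2+A_2(u)p_2^2\big),\qquad B_i(a,b):=\int_a^bA_i(u)\,du,
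\]
with $A_1,A_2$ smooth and positive. Points with $p=0$ are at rest. Consider the characteristic with $U(0)=a$ and $P(0)=p\ne0$, and put $E_0=H(a,p)$. Both $P$ and the energy are multiplied in time by the factor $\exp(-\int H_u)$. Since $H$ is quadratic in $p$, it follows that
\[
P=\frac{E_0\,p}{H(U,p)},\qquad\dot U=\frac{E_0^2}{H(U,p)},\qquad\frac{dX_i}{dU}=\frac{A_i(U)p_i}{E_0}.
\]
In particular $P$ is bounded as long as $U$ is. Height $b$ is reached at time $t=\sum_iB_ip_i^2/(2E_0^2)$, with displacement $z_i=B_ip_i/E_0$. The map $p\mapsto p/H(a,p)$ is a bijection of $\R^2\setminus\{0\}$. Hence some characteristic rises from $a$ to $b>a$ in time $t$ with displacement $z\ne0$ if and only if
\begin{equation}\label{tor}
\frac{z_1^2}{B_1(a,b)}+\frac{z_2^2}{B_2(a,b)}=2t .
\end{equation}

\begin{Example}[(H3) does not imply (H4)]\label{ex1}
Take $A_1=e^{u^2\sin u}$ and $A_2=e^{-u^2\sin u}$. Both have divergent integrals at $+\infty$ and at $-\infty$, so the flow is complete and our theorems apply. However,
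\[
L(u,(1,1))=\cosh(u^2\sin u).
\]
For $n\ge1$ and $|u-n\pi|\le\pi/2$ we have $u^2|\sin u|\ge n^2|u-n\pi|$. The integral of $1/\cosh(u^2\sin u)$ over this interval is thus at most $4/n^2$. So (H4) fails, and along the geodesic with velocity $(1,1)$ the height reaches $+\infty$ in finite time. This blow-up survives every change of unknown $u\mapsto F(x,u)$ by increasing diffeomorphisms of $\R$, so no such change restores (H4). The Hamiltonian form of the Osgood condition in \cite{WY3} fails too, since $\langle p,H_p\rangle-H=\cosh(u^2\sin u)$ at $p=(1,1)$.
\end{Example}

\begin{Example}[(MC) is weaker than (H3), and is a global condition]\label{ex2}
Take $A_1=1$ and $A_2=1/(1+u^2)$. The characteristics with $p=(0,1)$ blow up, (H4) fails at $v=(0,1)$, and $H_u$ is unbounded.

Suppose that the $x_1$-axis has dense image in $M$. We claim that (MC) holds. Otherwise some minimizing characteristic on a bounded interval has unbounded height. Choose increasing intervals $[\sigma_n,\tau_n]$ such that $a_n=U(\sigma_n)$ and $b_n=U(\tau_n)$ satisfy $b_n-a_n\to\infty$. Then $B_1(a_n,b_n)\to\infty$, while $B_2(a_n,b_n)$ and $t_n=\tau_n-\sigma_n$ stay bounded away from $0$. By density and compactness, for every $\eta>0$ there is $N$ such that each point of $M$ has a lift $z$ with $|z_1|<N$ and $0<z_2<\eta$. So for large $n$, the point $X(\tau_n)-X(\sigma_n)$ has a lift $z\ne0$ for which the left side of \eqref{tor} at $(a_n,b_n)$ is less than $2t_n$. That expression tends to $+\infty$ as $b\downarrow a_n$. Hence it equals $2t_n$ for some $b\in(a_n,b_n)$, which contradicts minimality.

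If instead $\Gamma=\mathbb Z^2$, then (MC) fails. Every path on $[0,t]$ satisfies $\int\dot\gm_2^2\le\int2\dot u/(1+u^2)\le2\pi$, so its displacement obeys $z_2^2\le2\pi t$. Thus $h$ takes the value $+\infty$ when $t<1/(8\pi)$. The two Hamiltonians are locally identical, so no condition that is local in $x$ can be equivalent to (MC).
\end{Example}

\begin{Example}[(H4) and forward completeness do not suffice]\label{ex3}
On any $M$, let $H=\frac12|p|^2+e^u$. It is increasing in $u$ and satisfies (H1), (H2) and (H4). The energy $E$ is positive and decreasing along characteristics, and $\dot U\ge-E$. So the flow is forward complete.

Along a path from $(x_0,u_0)$, the function $w=e^{-u}$ solves $\dot w=1-\frac12w|\dot\gm|^2$. Thus $m(\tau)=w(\tau)-\tau$ is nonincreasing. If $w(t)\ge t$, then $m\ge0$ on $[0,t]$, and
\[
|\dot\gm|=\sqrt{\frac{-2\dot m}{w}}\le\frac{1-\dot m}{\sqrt{2(\tau+m)}},\qquad\text{so}\qquad
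d(x_0,\gm(t))\le\sqrt{2t}+\sqrt{2e^{-u_0}} .
\]
Given $x\ne x_0$, choose $t$ small and $u_0$ large, so that $d(x_0,x)$ exceeds this bound. Then every path to $x$ ends strictly above $-\log t$. Moving to $x$ in time $\ep$ and then resting gives $w(t)\ge t-\ep$. Hence $h_{x_0,u_0}(x,t)=-\log t$, and no path attains this value.
\end{Example}

\addcontentsline{toc}{section}{\sc References}
\end{document}
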